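\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\sumprime}{\mathop{\sum\nolimits'}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[Supercongruences of every order]{Supercongruences of every order and at every prime for generalized Ap\'ery numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

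\begin{document}

\begin{abstract}
We expand the generalized Ap\'ery numbers of Osburn, Sahu and Straub, taken at $mp^r$, as $p$-adic series in powers of $p^r$. This extends their two-term supercongruence to supercongruences of every order and refines it modulo $p^{4r}$. We also determine how much of the modulus $p^{3r}$ survives at $p=2$ and $p=3$, and prove their four conjectures on Cooper's sporadic sequences at these primes.
\end{abstract}

\maketitle

\section{Introduction}

The Ap\'ery numbers $\sum_k \binom{n}{k}^2\binom{n+k}{k}^2$ change very little, in the $p$-adic sense, when $n$ is multiplied by a prime $p\geq5$. Their values at $mp^r$ and $mp^{r-1}$ agree modulo $p^{3r}$, as was shown by Gessel \cite{gessel} for $r=1$ and by Coster \cite{coster} in general; see also Beukers \cite{beukers}. Osburn, Sahu and Straub \cite{oss} considered the family
\begin{equation*}
\cS(n)=\cS(n;A,B,C)=\sum_{k=0}^n\cB(n,k),\qquad \cB(n,k)=\binom nk^A\binom{n+k}k^B\binom{2k}n^C,
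\end{equation*}
where, here and below, $A\geq2$ and $B,C\geq0$ are integers. Their main theorem is the \emph{two-term supercongruence}
\begin{equation}\label{eq:oss}
\cS(mp^r)\equiv\cS(mp^{r-1})\pmod{p^{3r}}
\end{equation}
for $m,r\geq1$ and primes $p\geq5$. The family contains six of the fifteen sporadic Ap\'ery-like sequences, among them Cooper's sequence $s_7(n)=\cS(n;2,1,1)$ from \cite{cooper}. For Cooper's sequence
\begin{equation}\label{eq:s18}
s_{18}(n)=\sum_{k=0}^{[n/3]}(-1)^k\binom nk\binom{2k}k\binom{2n-2k}{n-k}\left[\binom{2n-3k-1}n+\binom{2n-3k}n\right],\qquad n\geq1,
\end{equation}
they obtained the modulus $p^{2r}$ at all primes. Extending conjectures of Cooper, they also predicted the following behaviour at the two smallest primes.

\begin{conjecture}[\cite{cooper,oss}]\label{conj}
For all $r\geq1$,
\begin{align*}
s_7(m2^r)&\equiv s_7(m2^{r-1})\pmod{2^{3r+2}}&&(m\geq4),\\
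s_7(m3^r)&\equiv s_7(m3^{r-1})\pmod{3^{3r}}&&(m\geq1),\\
s_{18}(m2^r)&\equiv s_{18}(m2^{r-1})\pmod{2^{2r+3}}&&(m\geq2),\\
s_{18}(m3^r)&\equiv s_{18}(m3^{r-1})\pmod{3^{\max(3,3r-1)}}&&(m\geq3).
\end{align*}
\end{conjecture}

For $p\geq5$, the two-term supercongruences proposed in \cite{oss} are now known for all fifteen sequences; the last cases were settled in \cite{gorodetsky}, \cite{straub} and \cite{ao}. The congruence \eqref{eq:oss} itself has been extended in two directions. Liu \cite{liu} found explicit binomial sums $\mathcal{A}_m$ such that, for $p\geq5$,
\begin{equation}\label{eq:liu}
\cS(mp^r)\equiv\cS(mp^{r-1})+p^{3r}B_{p-3}\mathcal{A}_m\pmod{p^{3r+1}},
\end{equation}
where $B_{p-3}$ is a Bernoulli number. Pineda Montoya \cite[Theorem 1.4]{pineda} showed that, if $C=0$, then \eqref{eq:oss} holds at $p=2$ and $p=3$ with the moduli $2^{3r-2}$ and $3^{3r-1}$. That paper also has bounds of this kind for the logarithmic companions of the sporadic sequences. To our knowledge, Conjecture~\ref{conj} has remained open.

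In this paper, we show that \eqref{eq:oss} and \eqref{eq:liu} come from the first terms of an exact expansion. Let $v$ be the $p$-adic valuation. For odd $p$ and $w\geq1$, put
\begin{equation*}
\mu(w)=w-\left[\frac{w-1}{p-1}\right],\qquad
\chi=\begin{cases}-1,&\text{if $A$ is odd, $C\geq1$ and $p\equiv3\pmod4$,}\\ 1,&\text{otherwise.}\end{cases}
\end{equation*}
Thus $\mu(w)=w$ for $w<p$.

\begin{theorem}\label{thm:series}
Let $m\geq1$ and let $p$ be an odd prime. There are $a_w,b_w\in\Z_p$, independent of $r$, such that
\begin{equation}\label{eq:series}
\cS(mp^r)=a_0+\sum_{w\geq3}a_wp^{wr}+(-1)^r\sum_{w\geq4}b_wp^{wr}\qquad\text{for all $r\geq0$.}
\end{equation}
For $w\geq3$ the coefficients are divisible by $p^{\mu(w)}$, and all $b_w$ vanish if $\chi=1$. For $p=2$, there are $a_w\in\Q_2$ such that $\cS(m2^r)=a_0+\sum_{3\leq w<K}a_w2^{wr}+O(2^{Kr})$ in $\Q_2$ for every $K$.
\end{theorem}

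Eliminating the coefficients gives a supercongruence of order $K$ for every $K$, of which \eqref{eq:oss} is the case $K=3$; see Example~\ref{eg:multi}. The coefficient $a_3$ involves the Kubota--Leopoldt zeta value $\zeta_p(3)=L_p(3,\omega^{-2})$, and computing it leads to our second result.

\begin{theorem}\label{thm:zeta}
Let $\cT(n)\in\frac14\Z$ be the binomial sum \eqref{eq:T}, which does not depend on $p$. For all $m,r\geq1$ and primes $p\geq5$,
\begin{equation}\label{eq:zeta}
\cS(mp^r)\equiv\cS(mp^{r-1})+\zeta_p(3)\,m^3p^{3r}\,\cT(mp^{r-1})\pmod{p^{4r}}.
\end{equation}
For $p=3$, the same congruence holds modulo $3^{4r-1}$.
\end{theorem}

Our $\cT(n)$ is a rearrangement of Liu's $3\mathcal{A}_n/n^3$. Since $\zeta_p(3)\equiv B_{p-3}/3$ and $\cT(pn)\equiv\cT(n)$ modulo $p$, congruence \eqref{eq:zeta} reduces to \eqref{eq:liu} modulo $p^{3r+1}$.

We next remove the hypothesis $p\geq5$ from \eqref{eq:oss}. Let $e_p$ be the least integer $e\geq0$ such that $\cS(mp^r)\equiv\cS(mp^{r-1})$ modulo $p^{3r-e}$ for all $m,r\geq1$.

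\begin{theorem}\label{thm:small}
We have
\begin{align*}
e_3&=\begin{cases}
0,&\text{if $A=2$, $C\geq1$ and $B+C\equiv1,2\pmod6$,}\\
0,&\text{if $A\geq3$, $3\mid B+C$, and $B\geq1$ or $3\mid A$,}\\
1,&\text{otherwise,}\end{cases}\\
e_2&=\begin{cases}
0,&\text{if $A\geq4$ and $B+C\neq1$,}\\
1,&\text{if $A\geq4$ and $B+C=1$,}\\
1,&\text{if $A=2$ and $BC$ is odd, or if $A=2$, $C=0$ and $B$ is even,}\\
2,&\text{otherwise.}\end{cases}
\end{align*}
\end{theorem}

Finally, let $\sigma(m)$ be the sum of the binary digits of $m$.

\begin{theorem}\label{thm:cooper}
Conjecture~\ref{conj} is true. Moreover, its first congruence also holds modulo $2^{3r+\sigma(m)-1}$, and its third modulo $2^{2r+\sigma(m)+1}$.
\end{theorem}

As in \cite{beukers,gessel,oss}, we split our sums according to whether $p$ divides the index. For Theorem~\ref{thm:series}, we turn this splitting into a Frobenius structure on a hypergeometric system which is analytic in $n$. Such structures go back to Dwork (see \cite{kedlaya}), and related analytic transfer operators are used in \cite{zheng}. Controlling denominators through a change of Frobenius lift is an idea familiar from $p$-adic iterated integrals \cite{chatz}. Expansions in powers of $p^r$ were obtained for multiple harmonic sums in \cite{jarossay}, and expansions of binomial sums in terms of multiple harmonic sums in \cite{rosen}. Our proofs do not depend on these works.

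We prove Theorems~\ref{thm:series} and \ref{thm:zeta} in Section~\ref{sec:series}, and Theorems~\ref{thm:small} and \ref{thm:cooper} in Section~\ref{sec:small}. Section~\ref{sec:x} gives the higher supercongruences and shows that $A\geq2$ is necessary. Section~\ref{sec:concl} lists the sporadic cases and some open questions.

\section{Proof of Theorems \ref{thm:series} and \ref{thm:zeta}}\label{sec:series}

Throughout, $n\geq1$, $N=pn$ and $0^0=1$, and $\sumprime$ omits indices divisible by $p$. For $p$-adic numbers, $x\equiv y\pmod z$ means $x-y\in z\Z_p$, and $x\sim y$ means $v(x)=v(y)$. The symbols $O$ and $o$ are $p$-adic. Implied constants do not depend on $n$, $r$ or summation indices, and $o(1)$ refers to $v(n)\to\infty$.

Let $H_a(x)=\sumprime_{0<i<x}i^{-a}$ and $\beta_a=\lim_{e\to\infty}p^{-e}H_a(p^e)$. It is classical that $\beta_a$ is the limit of the Bernoulli numbers of index $(p-1)p^e-a$. Thus $\beta_a=0$ for odd $a$. For even $a$, von Staudt's theorem gives $v(\beta_a)=-1$ if $p-1\mid a$, and $v(\beta_a)\geq0$ otherwise. We write $\zeta=\zeta_p(3)=\beta_2/2$. Expanding $(i+pj)^{-a}$ in powers of $j$ and applying Faulhaber's formula gives the well-known series (compare \cite{washington})
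\begin{equation}\label{eq:H}
H_a(x)=\sum_{b\geq1}\binom{-a}{b-1}\frac{\beta_{a+b-1}}{b}\,x^b\qquad(x\in p\Z,\ x\geq0).
\end{equation}
In particular, $H_2(x)=\beta_2x+\beta_4x^3+\cdots$. For $p=2$, the choice $x=2$ shows that $2\beta_2\equiv1\pmod4$.

\begin{lemma}\label{lem:half}
For all primes $p$ and all $l\geq1$, we have $12H_2(l/2)\equiv0\pmod l$. If $p$ is odd and $p\mid l$, then
\begin{align*}
H_2(l/2)&\equiv\zeta l\pmod{l^2},&H_3(l/2)&=O(l)&&\text{for even $l$,}\\
H_2(l/2)&\equiv7\zeta l\pmod{l^2},&H_3(l/2)&=-6\zeta+O(l)&&\text{for odd $l$.}
\end{align*}
\end{lemma}

\begin{proof}
Let $p$ be odd and $p\mid l$. For even $l$, use \eqref{eq:H}. For odd $l$, write the even indices as $2i$ and the odd ones as $l\pm2i$. This gives, modulo $l^2$,
\begin{equation*}
4\zeta l\equiv H_2(2l)\equiv\tfrac14H_2(l)+\tfrac12H_2(l/2),\qquad
2\zeta l\equiv H_2(l)\equiv\tfrac12H_2(l/2)+\tfrac l4H_3(l/2),
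\end{equation*}
and we solve for $H_2(l/2)$ and $H_3(l/2)$. The first claim follows for odd $p$, being trivial if $p\nmid l$. For $p=2$, it follows from \eqref{eq:H} if $4\mid l$ and is trivial otherwise.
\end{proof}

Let $\Pi(a,k)$ be the product of the numbers $1+pa/i$ over $1\leq i\leq k$ with $p\nmid i$. Separating the factors with $p\mid i$, as in \cite[Lemma 2]{beukers}, we get
\begin{equation}\label{eq:Pi}
\begin{gathered}
\binom{N-1}k=(-1)^{k-[k/p]}\binom{n-1}{[k/p]}\Pi(-n,k),\\
\binom{N+k}k=\binom{n+[k/p]}{[k/p]}\Pi(n,k),\qquad
\binom lN=\binom{[l/p]}n\Pi(n,l-N).
\end{gathered}
\end{equation}
In the last identity, both binomial coefficients vanish if $0\leq l<N$. Note that $\Pi(\pm n,k)\equiv1\pmod N$.

For odd $p$, call a power series in one or more variables \emph{admissible} if its constant term is integral and its coefficients of total degree $w\geq1$ are divisible by $p^{\mu(w)}$. Observe that $\mu(w)$ is the least integer $\geq((p-2)w+1)/(p-1)$, so $\mu$ is nondecreasing, subadditive and unbounded. Hence admissible series converge at integral points and form a ring. This ring is stable under integral affine substitutions and under inversion of series with constant term $1$. Since $v(k!)\leq(k-1)/(p-1)$, the exponential of an admissible series without constant term is admissible.

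The next lemma is an exact form of Jacobsthal's congruence. For odd $w\geq3$, put $\lambda_w=-p^w\beta_{w-1}/(w(w-1))$, so that $3\lambda_3=-p^3\zeta$.

\begin{lemma}\label{lem:jacob}
For integers $a$ and $b\geq0$,
\begin{equation*}
\Pi(a,pb)=(-1)^{(p-1)ab}\exp\sum_{w=3,5,\ldots}\lambda_w\bigl((a+b)^w-a^w-b^w\bigr).
\end{equation*}
For odd $p$, the exponent is an admissible series in $a,b$. For $p=2$, we have $3\lambda_3\equiv-2\pmod8$, $v(\lambda_5)=2$, and $v(\lambda_w)\geq5$ for $w\geq7$.
\end{lemma}

\begin{proof}
Insert \eqref{eq:H} into $\log\Pi(a,pb)=-\sum_{i\geq1}(-pa)^iH_i(pb)/i$. For $p=2$, the sign is read off modulo $4$, and $v(\lambda_w)=w-1-v(w-1)$.

For odd $p$, put $k=[(w-1)/(p-1)]$ and $e=v(w(w-1))$. We need $v(\beta_{w-1})+v\bigl(\binom wi\bigr)\geq e-k$ for $0<i<w$. As $w\geq p^e\geq1+e(p-1)$, we have $e\leq k$, which suffices unless $w=1+k(p-1)$. In that case either $k=1$, so that $w=p$ divides $\binom wi$, or $k\geq2$, so that $w<p^k$ and $e<k$.
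\end{proof}

It follows that $\cB(pn,pj)=\cB(n,j)J(n,j)$ with $J=\pm\exp\sum_w\lambda_wP_w(n,j)$. Here $P_w\in\Z[n,j]$ is homogeneous of degree $w$ and divisible by $nj$, and $P_3=3Q$ with
\begin{equation*}
Q(n,j)=nj\bigl((A+B-2C)n+(B-A+4C)j\bigr).
\end{equation*}
The sign is $+$ for odd $p$, and it is $(-1)^{Aj(n-j)+Bnj+Cn}$ for $p=2$. We have
\begin{equation}\label{eq:split}
\cS(N)-\cS(n)=\Sigma_1+\Sigma_2,\qquad\Sigma_1=\sum_{j=1}^n\cB(n,j)(J-1),\qquad\Sigma_2=\sumprime_k\cB(N,k).
\end{equation}
We always write $g=\gcd(n,j)$, and recall that $n/g$ divides $\binom nj$.

Define $c_n(l)$ for $l\geq0$, and $t_n(l)$ for $l\geq1$, as
\begin{equation*}
\binom{n-1}k^A\binom{n+k}k^B\binom ln^C\qquad\text{with $k=[l/2]$ and $k=[(l-1)/2]$, respectively.}
\end{equation*}
Let $\tilde c_n(l)$ and $\tilde t_n(l)$ be the same expressions multiplied by $(-1)^{Ak}$. All of them vanish for $l>2n$. With the abbreviation $u=n/l$, we have
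\begin{equation}\label{eq:ct}
c_n(l-1)=t_n(l)(1-u)^C,\qquad
c_n(l)=\begin{cases}t_n(l),&\text{$l$ odd,}\\ t_n(l)(2u-1)^A(1+2u)^B,&\text{$l$ even,}\end{cases}
\end{equation}
and $\cB(n,l/2)=t_n(l)(2u)^A(1+2u)^B$ for even $l$. Each binomial coefficient in $t_n(l)$ absorbs one factor: $t_n(l)u^i$ is an integer for $0\leq i\leq C$, and for even $l$ it remains one after multiplication by $(2u)^h$ with $0\leq h\leq A+B$. Therefore
\begin{equation*}
d_n(l)=\frac ln\bigl(\tilde c_n(l-1)-\tilde c_n(l)\bigr)
\end{equation*}
is an integer. Partial summation takes the form
\begin{equation}\label{eq:abel}
\sum_{l\geq0}f(l)\tilde c_n(l)=n\sum_{l\geq1}\frac{d_n(l)}l\sum_{0\leq i<l}f(i).
\end{equation}
This gives a short proof of \eqref{eq:oss} which covers all primes. The case $C=0$ of the next lemma is contained in \cite{pineda}.

\begin{lemma}\label{lem:twelve}
For all primes $p$, both $\Sigma_1$ and $\Sigma_2$ vanish modulo $N^3/12$.
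\end{lemma}

\begin{proof}
For $p\nmid k$, we have $\cB(N,k)=N^Ac_N(2k)/(N-k)^A$. So $N^3\mid\Sigma_2$ if $A\geq3$. If $A=2$, then \eqref{eq:abel} gives $\Sigma_2\equiv N^3\sum_ld_N(l)H_2(l/2)/l$ modulo $N^3$, and Lemma~\ref{lem:half} applies.

By Lemma~\ref{lem:jacob}, $J\equiv\pm1$ modulo $p^3ng^2/12$, while $(n/g)^A$ divides $\cB(n,j)$. This settles the terms of $\Sigma_1$ with the sign $+$. If the sign is $-$, then $p=2$, and either $n$ is odd, or $j$ is odd and $A\geq3$. In both cases $\cB(n,j)(J-1)\equiv0\pmod{2n^3}$.
\end{proof}

In the remaining lemmas of this section, $p$ is odd. Put $D_0=A+B+C$ and $D_1=C$. For $\epsilon\in\{0,1\}$ and $0\leq i\leq D_\epsilon$, let
\begin{equation*}
Y_{\epsilon,i}=Y_{\epsilon,i}(n;y)=\sum_{l\geq1,\ l\equiv\epsilon\ (2)}t_n(l)u^iy^l\in\Z_p[y].
\end{equation*}
Let $\bY_n(y)$ be the column vector whose entries are $1$ and the $Y_{\epsilon,i}$ with $i\geq1$. Then $\cS(n)$ is a fixed integral combination of the entries of $\bY_n(1)$.

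By \eqref{eq:ct}, both $Y_{0,0}-yY_{1,0}$ and $Y_{1,0}-(-1)^AyY_{0,0}$ are fixed $\Z[y]$-combinations of the entries of $\bY_n$. So $Y_{0,0}$ and $Y_{1,0}$ are such combinations over $R=\Z[y,(1-(-1)^Ay^2)^{-1}]$. With $\theta=y\,d/dy$, we have $\theta Y_{\epsilon,i}=nY_{\epsilon,i-1}$, and hence
\begin{equation}\label{eq:ode}
\bY_n'(y)=nM(y)\bY_n(y),
\end{equation}
where $yM(y)$ is a matrix over $R$ which does not depend on $n$.

Let $\cO$ be the $p$-adic completion of $\Z_p[y,(y-y^5)^{-1}]$ and let $\phi=1+(y-1)^p$. Let $E$ be the diagonal matrix which multiplies the entries $Y_{1,i}$ by $\chi$ and fixes the others.

\begin{lemma}\label{lem:frob}
There is an admissible matrix $\Phi(n,y)=E+\sum_{w\geq1}\Phi_w(y)n^w$ over $\cO$ such that $\bY_{pn}(y)=\Phi(n,y)\bY_n(\phi)$ for all $n\geq1$. Moreover, $\bY_n(\phi)\equiv\bY_n(y^p)\pmod n$.
\end{lemma}

\begin{proof}
The substitutions $y\mapsto y^p$ and $y\mapsto\phi$ map $R[1/y]$ into $\cO$, since both are the $p$-th power map modulo $p$. By \eqref{eq:ode}, for $0\leq i\leq D_\epsilon$ the polynomial $\theta^bY_{\epsilon,i}$ is a combination of the entries of $\bY_n$ with coefficients in $R[n]$ of degree at most $b$ in $n$. Consequently, if $f(n,l)$ is admissible over $\Z_p$, then
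\begin{equation}\label{eq:reduce}
\sum_{l\geq1,\ l\equiv\epsilon\ (2)}t_n(l)u^if(n,l)y^{pl}=G(n)\bY_n(y^p)
\end{equation}
with an admissible row vector $G$ over $\cO$. If $f(0,l)=0$, then $G(0)=0$.

By Lemma~\ref{lem:jacob}, for $0\leq s<p$ the function $\Pi(a,pb+s)=\Pi(a,pb)\prod_{i=1}^s(1+pa/(pb+i))$ is admissible in $a,b$ and equals $1$ at $a=0$. Fix the parity $\epsilon$ of $l$. Then \eqref{eq:Pi} gives
\begin{equation*}
t_N(pl)=t_n(l)f_0(n,l),\qquad t_N(pl+s)=c_n(l)f_s(n,l)\quad(0<s<p),
\end{equation*}
where the $f_s$ are admissible and $f_0(0,l)=(-1)^{\epsilon A(p-1)/2}$. For $0<s<p$, the factor $N/(pl+s)$ is admissible and vanishes at $n=0$. Now split each sum in $\bY_N(y)$ according to $s$ and the parity of $l$, and apply \eqref{eq:ct} and \eqref{eq:reduce}. The terms with $l=0$ are admissible multiples of the entry $1$. We obtain $\bY_N(y)=F(n)\bY_n(y^p)$ with $F$ admissible and $F(0)=E$.

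Finally, $\bY_n(y^p)=\sum_k(y^p-\phi)^k\bY_n^{(k)}(\phi)/k!$. For $k\geq1$, equation \eqref{eq:ode} gives $\bY_n^{(k)}=M_k\bY_n$, where $M_k$ is a polynomial in $n$ over $R[1/y]$, of degree at most $k$ and without constant term. As $v(p^k/k!)\geq\mu(k)$, we get $\bY_n(y^p)=F_1(n)\bY_n(\phi)$ with $F_1$ admissible and $F_1(0)=I$. Take $\Phi=FF_1$.
\end{proof}

Elements of $\cO$ cannot in general be evaluated at $y=1$. To show that this is possible for $\Phi$, we need the following independence statement.

\begin{lemma}\label{lem:indep}
If $G$ is a row vector over $\cO[[n]]$ and $G(n)\bY_n(\phi)=0$ for all positive multiples $n$ of $p$, then $G=0$.
\end{lemma}

\begin{proof}
Since we may divide $G$ by powers of $n$, it suffices to show that $G(0)=0$. We have $G(0)\bY_n(y^p)\equiv0\pmod n$. Given $e$, choose $h$ such that $(y-y^5)^hG(0)$ is congruent modulo $p^e$ to a polynomial $\sum_aG_ay^a$, with rows $G_a$ over $\Z_p$.

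Let $m=2D_0$ and $n=mp^s$. Because $l\,t_n(l)u^i=n\,t_n(l)u^{i-1}$, the vector $\bY_n(y)$ is congruent modulo $p^e$ to a polynomial in $y^{p^{s-e}}$. For large $s$, the different $a$ therefore contribute to different powers of $y$, and so $G_a\bY_n(y)\equiv0\pmod{p^e}$ for each $a$. The constant term shows that the first entry of $G_a$ vanishes modulo $p^e$. For $m\leq j\leq2m$ with $j\equiv\epsilon\pmod2$, the coefficient of $y^{jp^s}$ shows that the other entries satisfy
\begin{equation*}
t_n(jp^s)\sum_{i=1}^{D_\epsilon}G_{a,\epsilon,i}\,(m/j)^i\equiv0\pmod{p^e}.
\end{equation*}
Here $t_n(jp^s)\sim t_m(j)\neq0$ by \eqref{eq:Pi}. Inverting a Vandermonde matrix, we find $G_a\equiv0$ modulo $p^{e-e_0}$, where $e_0$ does not depend on $e$. Hence $G(0)\equiv0\pmod{p^{e-e_0}}$ for every $e$.
\end{proof}

\begin{lemma}\label{lem:one}
There is an admissible matrix $\Phi(n)$ over $\Z_p$ with $\Phi(0)=E$ such that $\bY_{pn}(1)=\Phi(n)\bY_n(1)$ for all $n\geq1$.
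\end{lemma}

\begin{proof}
Differentiate the identity of Lemma~\ref{lem:frob} with respect to $y$. By \eqref{eq:ode} and Lemma~\ref{lem:indep},
\begin{equation*}
\Phi_w'=pM\,\Phi_{w-1}-\Phi_{w-1}\,\phi'M(\phi),\qquad\Phi_0=E.
\end{equation*}
Put $x=y-1$ and map $\cO$ to the $p$-adic completion of $\Z_p((x))$, whose elements are two-sided series in $x$. Since $\phi=1+x^p$, both $M$ and $\phi'M(\phi)$ have entries in $x^{-1}\Z_p[[x]]$. If $\Phi_{w-1}$ has entries in $\Z_p[[x]]$, then $\Phi_w'$ contains no power $x^{-k}$ with $k\geq2$, and so $\Phi_w$ has entries in $\Z_p[[x]]$ as well. By induction, we may set $x=0$ in Lemma~\ref{lem:frob}.
\end{proof}

We now turn to the cubic term. Put $W^\pm(n)=\sum_{l\geq0}(\pm1)^lc_n(l)$ and define
\begin{equation}\label{eq:T}
\cT(n)=\cT^*(n)-\frac1{n^3}\sum_{j=1}^n\cB(n,j)Q(n,j),
\end{equation}
where $\cT^*=0$ for $A\geq4$, $\cT^*=\frac34W^+$ for $A=3$, and, for $A=2$,
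\begin{equation*}
\cT^*(n)=\sum_{l\text{ even}}d_n(l)+7\sum_{l\text{ odd}}d_n(l)-\tfrac32(4+2B+C)W^-(n)+\tfrac32(B+4C-2)W^+(n).
\end{equation*}
If $A=2$, then $W^+(n)=n\sum_ld_n(l)=O(n)$ by \eqref{eq:abel}.

\begin{lemma}\label{lem:T}
We have $\cT(N)\equiv\cT(n)\pmod N$ and $\cT^*(N)=\cT^*(n)+O(n)$.
\end{lemma}

\begin{proof}
Let $V$ be the $\Z_p$-span of those entries of $\bY_n(1)$, viewed as functions of $n$, which are fixed by $E$. By Lemma~\ref{lem:one}, every $U\in V$ satisfies $U(N)\equiv U(n)\pmod N$. For $A\geq3$, we have $n^{-3}\sum\cB Q\in V$. For $A=3$, pairing $c_n(l-1)$ with $c_n(l)$ for even $l$ shows, by \eqref{eq:ct}, that $W^+\in V$.

For $A=2$, we have $E=I$, and $Y_{1,0}\equiv Y_{0,0}$ modulo $V$ at $y=1$. By \eqref{eq:ct}, the five sums
\begin{equation*}
n^{-3}\sum\cB Q,\qquad\sum_{l\text{ even}}d_n(l),\qquad\sum_{l\text{ odd}}d_n(l),\qquad W^-,\qquad W^+
\end{equation*}
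are congruent modulo $V$ to $Y_{0,0}$ times $B+4C-2$, $4-2B-C$, $-C$, $0$ and $2$, respectively. Hence both $\cT$ and $\cT^*-\frac12(B+4C-2)W^+$ lie in $V$.
\end{proof}

\begin{lemma}\label{lem:even}
Let $A=2$, and let $f\colon\Z_p\to\Q_p$ be continuous and even with $f(0)=0$. Then $\sum_{l\equiv\epsilon\ (2)}t_n(l)u^if(l)=o(1)$ for $0\leq i\leq D_\epsilon$.
\end{lemma}

\begin{proof}
We may assume that $f$ is integral. Given $e$, let $p^s$ be a period of $f$ modulo $p^e$, and suppose that $v(n)\geq s+2e$. We work modulo $p^e$. If $p^s\mid l$ then $f(l)\equiv0$, and otherwise $u\equiv0$. This settles the case $i\geq1$. For $i=0$, it allows us to replace $t_n$ by $c_n$, and the sum becomes $\sum_l(c_n(l-1)-c_n(l))F(l)$, where $F(l)$ is the sum of $f(k)$ over $0<k<l$ with $k\equiv\epsilon\pmod2$.

If $p^{s+e}\nmid l$, then $c_n(l-1)-c_n(l)=u\,d_n(l)\equiv0$. If $p^{s+e}\mid l$, then $2F(l)$ is congruent to the corresponding sum over $-l<k\leq l$. This range consists of $l/p^s$ periods of length $2p^s$, so $F(l)\equiv0$.
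\end{proof}

\begin{lemma}\label{lem:limit}
We have $(\cS(N)-\cS(n))/N^3=\zeta\cT(n)+o(1)$.
\end{lemma}

\begin{proof}
The series $J-1+p^3\zeta Q$ is divisible by $n$ and has no terms of degree less than $5$. If $A\geq3$, its product with $\cB(n,j)$ is therefore $O(n^4)$. If $A=2$, this still holds for the terms divisible by $n^2$. The remaining terms add up to $nj^2f(j)$ with $f$ even and $f(0)=0$. Since $j^2\cB(n,j)=n^2t_n(2j)(1+2u)^B$, they contribute $o(n^3)$ by Lemma~\ref{lem:even}. Thus
\begin{equation*}
\Sigma_1/N^3=-\zeta n^{-3}\sum_j\cB(n,j)Q(n,j)+o(1).
\end{equation*}
By Lemma~\ref{lem:T}, it remains to prove that $\Sigma_2/N^3=\zeta\cT^*(N)+o(1)$. This is clear for $A\geq4$. In what follows, estimates with error $O(l)$ hold trivially when $p\nmid l$.

Let $A=3$, so that $\Sigma_2/N^3=\sumprime_k(-1)^{k-1}\tilde c_N(2k)/k^3+O(N)$. Put
\begin{equation*}
K(l)=\sumprime_{0<k<l/2}\frac{(-1)^{k-1}}{k^3}=H_3(l/2)-\tfrac14H_3(l/4).
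\end{equation*}
Up to $O(l)$, Lemma~\ref{lem:half} gives $K(l)=0$ for $l\equiv0$ and $K(l)=\frac32\zeta$ for $l\equiv2\pmod4$. For odd $l$, the substitution $k\mapsto l-k$ gives $K(2l)=2K(l)+O(l)$. In all cases, $K(l)=\frac34\zeta\sum_{0\leq i<l}(-1)^{[i/2]}+O(l)$. Applying \eqref{eq:abel} twice yields $\Sigma_2/N^3=\frac34\zeta W^+(N)+O(N)$.

Let $A=2$ and put $Z=\sumprime_kc_N(2k)/k^3$. By \eqref{eq:abel} and Lemma~\ref{lem:half},
\begin{equation*}
\frac{\Sigma_2}{N^3}=\sum_ld_N(l)\frac{H_2(l/2)}l+2Z+O(N),\qquad Z=-6\zeta W^-(N)+O(N).
\end{equation*}
Being the indefinite sum of a continuous even function, $H_2$ extends from the positive integers to a continuous function $H$ on $\Z_p$ with $H(1-x)=-H(x)$. Hence
\begin{equation*}
h_0(l)=\frac{H(l/2)+H(l/2+1)}{2l},\qquad h_1(l)=\frac{H((l+1)/2)}{l}
\end{equation*}
are even functions. By Lemma~\ref{lem:half}, they extend continuously to $l=0$ with the values $\zeta$ and $7\zeta$. For positive $l\equiv\epsilon\pmod2$, we have $H_2(l/2)/l=h_\epsilon(l)$, except that $1/(4k^3)$ must be subtracted if $l=2k$ with $p\nmid k$. For those $k$, we have $d_N(2k)=(4-2B-C)c_N(2k)+O(N)$. Lemma~\ref{lem:even}, applied to $h_\epsilon-h_\epsilon(0)$, now gives
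\begin{equation*}
\frac{\Sigma_2}{N^3}=\zeta\sum_{l\text{ even}}d_N(l)+7\zeta\sum_{l\text{ odd}}d_N(l)+\frac{4+2B+C}4Z+o(1)=\zeta\cT^*(N)+o(1).\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:series} and \ref{thm:zeta}]
First let $p$ be odd. Since $E^2=I$ and $\Phi(p^sn)\equiv E\pmod{p^s}$, the limit
\begin{equation*}
\Psi(n)=\lim_{s\to\infty}E^s\Phi(p^{s-1}n)\cdots\Phi(pn)\Phi(n)
\end{equation*}
exists. It is admissible and satisfies $\Psi(0)=I$ and $\Psi(pn)\Phi(n)=E\Psi(n)$. By Lemma~\ref{lem:one},
\begin{equation*}
\bY_{mp^r}(1)=\Psi(mp^r)^{-1}E^r\,\Psi(m)\bY_m(1)\qquad(r\geq0).
\end{equation*}
As $\Psi^{-1}$ is admissible, we get $\cS(mp^r)=\sum_{w\geq0}(a_w+(-1)^rb_w)p^{wr}$ with the stated divisibility, and with all $b_w=0$ if $\chi=1$. Consequently,
\begin{equation}\label{eq:diff}
\cS(mp^r)-\cS(mp^{r-1})=\sum_{w\geq0}\bigl((p^w-1)a_w+(-1)^r(p^w+1)b_w\bigr)p^{w(r-1)}.
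\end{equation}
By Lemma~\ref{lem:T}, the limit $\cT_\infty=\lim_r\cT(mp^r)$ exists, and $\cT_\infty\equiv\cT(mp^{r-1})\pmod{p^r}$. Compare \eqref{eq:diff} with Lemma~\ref{lem:limit} as $r\to\infty$ through even and through odd values. This shows that
\begin{equation*}
a_1=a_2=0,\qquad b_0=b_1=b_2=b_3=0,\qquad(p^3-1)a_3=\zeta p^3m^3\cT_\infty,
\end{equation*}
which proves \eqref{eq:series}. The terms with $w\geq4$ in \eqref{eq:diff} have valuation at least $\mu(4)+4(r-1)=4r-v(3)$. Since $v(\zeta)\geq-v(3)$, Theorem~\ref{thm:zeta} follows.

Now let $p=2$ and let $n$ be even. For locally analytic $f\colon\Z_2\to\Q_2$ and $0\leq i\leq D_0$, the sum $\langle f\rangle_i=\sum_l\tilde t_n(l)u^if(l)$ is $O(1)$. Let $\iota$ be the indicator function of $2\Z_2$, and let $\bZ(n)$ have the entries $1$ and $\langle\iota\rangle_i$ for $1\leq i\leq D_0$. For $i\geq1$,
\begin{equation*}
\langle f\rangle_i=f(0)\langle\iota\rangle_i+n\bigl\langle(f-f(0)\iota)/l\bigr\rangle_{i-1}.
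\end{equation*}
By \eqref{eq:ct}, both $\tilde t_n(l)-\tilde c_n(l)$ and $\tilde c_n(l-1)-\tilde c_n(l)$ are $\tilde t_n(l)$ times a polynomial in $u$ without constant term, depending only on the parity of $l$. Indefinite sums of locally analytic functions are locally analytic. So \eqref{eq:abel} writes $\langle f\rangle_0$ as a constant plus a finite sum of terms $\langle\,\cdot\,\rangle_i$ with $i\geq1$. Iterating these two rules shows that every $\langle f\rangle_i$, and hence $\cS(n)$, has an asymptotic expansion $G(n)\bZ(n)$, with $G$ a row vector over $\Q_2[[n]]$.

By \eqref{eq:Pi} and Lemma~\ref{lem:jacob}, $\tilde t_{2n}(2l)=\tilde t_n(l)(1+nf_1(l)+n^2f_2(l)+\cdots)$, uniformly in $l$, with locally analytic $f_i$. Hence $\bZ(2n)$ has an asymptotic expansion $\Phi(n)\bZ(n)$ with $\Phi(0)=I$. As $2^w\neq1$ for $w\geq1$, the equation $\Psi(2n)\Phi(n)=\Psi(n)$ has a formal solution with $\Psi(0)=I$. Its truncation $\Psi_K$ at degree $K$ satisfies $\Psi_K(2n)\bZ(2n)=\Psi_K(n)\bZ(n)+O(n^K)$. Summing this relation over $n,2n,4n,\ldots$ gives
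\begin{equation*}
\Psi_K(m2^r)\bZ(m2^r)=\lim_{s\to\infty}\bZ(m2^s)+O(2^{Kr}).
\end{equation*}
So $\cS(m2^r)$ has an asymptotic expansion in powers of $2^r$. Lemma~\ref{lem:twelve} shows that $a_1=a_2=0$.
\end{proof}

\section{Proof of Theorems \ref{thm:small} and \ref{thm:cooper}}\label{sec:small}

\begin{proof}[Proof of Theorem \ref{thm:small}]
By Lemma~\ref{lem:twelve}, $e_3\leq1$ and $e_2\leq2$.

Let $p=3$. Since $v(\zeta)=-1$, Theorem~\ref{thm:zeta} shows that $e_3=0$ if and only if $\cT(n)\equiv0\pmod3$ for all $n$. By Lemma~\ref{lem:T}, it suffices to consider $n=3n'+n_0$ with $n_0\in\{1,2\}$. Modulo $3$, we then have $\cT^*(n)\equiv W^+(n)/n$ if $A=2$, and $\cT^*(n)\equiv0$ otherwise. For $0\leq j_0<3$ and $0\leq l_0<6$, Lucas' theorem gives
\begin{equation*}
\cB(n,3j+j_0)\equiv\cB(n',j)\cB(n_0,j_0),\qquad c_n(6j+l_0)\equiv\cB(n',j)c_{n_0}(l_0).
\end{equation*}
Hence $\cT(n)\equiv\cS(n')\cT(n_0)$, and $e_3=0$ if and only if $\cT(1)\equiv\cT(2)\equiv0$. The formula for $e_3$ now follows from the values
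\begin{align*}
\cT(1)&\equiv(-1)^{B+C}(B+C)+1+0^C,&\cT(2)&\equiv0^C(1-0^B)&&(A=2),\\
\cT(1)&\equiv(-1)^{B+C}(B+C),&\cT(2)&\equiv-(-1)^A0^BA&&(A\geq3).
\end{align*}

Let $p=2$ and write $n=2^\rho m$ with $m$ odd. We first claim that the terms of $\Sigma_1$ with $v(j)\geq\rho$ add up to $0$ modulo $4n^3$, and modulo $8n^3$ if $B+C\neq1$. For these terms, $J\equiv1\pmod{2n^3}$. Both $\binom nj\binom{n+j}j$ and $\binom nj\binom{2j}n$ are multiples of the even number $\binom{2j}j$, so $2^{\min(2,B+C)}$ divides $\cB(n,j)$. This proves the claim if $B+C\geq1$. If $B=C=0$, then $v(j(n-j))>2\rho$ gives $J\equiv1\pmod{4n^3}$, and the terms for $j$ and $n-j\neq j$ are equal. The claim follows. We also record that
\begin{equation}\label{eq:S2}
\cS(2)-\cS(1)=2^A3^B+6^{B+C}-2^{B+C}.
\end{equation}

Suppose that $A\geq4$. Then $8n^3$ divides $\Sigma_2$. A term of $\Sigma_1$ with $v(j)<\rho$ vanishes modulo $(n/g)^4\cdot2ng^2$ if the sign of $J$ is $+$. If the sign is $-$, then $A$ and $j$ are odd and the term vanishes modulo $2n^5$. In either case it vanishes modulo $8n^3$. The claim and \eqref{eq:S2} now give the stated values of $e_2$.

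If $A=3$, then $\cS(4)-\cS(2)\equiv8\cdot3^B(27\cdot5^B-1)\equiv16\pmod{32}$, so $e_2=2$.

Suppose that $A=2$. For odd $n$, the claim gives $\cS(2n)\equiv\cS(n)\pmod4$. So let $\rho\geq1$. For odd $k$, equation \eqref{eq:Pi} shows that $\cB(N,k)\in N^2c_n(k)k^{-2}(1+N\Z_2)$. Modulo $2$, the quotient $H_2(l)/l$ is congruent to $\frac12$ for even $l$, by \eqref{eq:H}, and to $(l-1)/2$ for odd $l$. Thus, if $2^\tau$ divides all $c_n(l)$ and $d_n(l)$, then \eqref{eq:abel} gives
\begin{equation}\label{eq:Sigma2}
\frac{\Sigma_2}{2n^3}\equiv\sum_{j\geq1}d_n(2j)+2\sum_{l\equiv3\ (4)}d_n(l)\pmod{2^{\tau+2}}.
\end{equation}
The sign of $J$ is $+$, and Lemma~\ref{lem:jacob} gives
\begin{equation}\label{eq:J2}
J-1\equiv-2Q+4P_5+2Q^2\pmod{8ng^2}.
\end{equation}
Taking $\tau=0$, we obtain
\begin{equation}\label{eq:mod2}
\frac{\cS(2n)-\cS(n)}{2n^3}\equiv\sum_{j=1}^n\left(d_n(2j)-\frac{\cB(n,j)Q(n,j)}{n^3}\right)\pmod2.
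\end{equation}
If $v(j)\geq\rho$, then $d_n(2j)$ and $Q/n^3$ are even. Otherwise $u=n/(2j)$ is integral, and by \eqref{eq:Pi} and \eqref{eq:ct} the summand is congruent to $c_m([2j/2^\rho])\bigl(B+((1-u)^C-1)/u\bigr)$. Separating odd and even $u$, we find that \eqref{eq:mod2} is congruent to
\begin{equation*}
(B+1+0^C)\sum_{l\text{ odd}}c_m(l)+(2^{\rho-1}-1)(B+C)\sum_lc_m(l).
\end{equation*}
The numbers $B+1+0^C$ and $B+C$ are both even exactly when $BC$ is odd, or $C=0$ and $B$ is even. In these cases $e_2\leq1$, with equality by \eqref{eq:S2}. In the other cases, the expression is odd for $n=2$ or for $n=4$, so $e_2=2$.
\end{proof}

The second congruence of Conjecture~\ref{conj} is the case $(A,B,C)=(2,1,1)$ of Theorem~\ref{thm:small}. For the first, we need some valuations.

\begin{lemma}\label{lem:val}
Let $p=2$ and $(A,B,C)=(2,1,1)$. Let $n=2^\rho m$ with $m\geq3$ odd, and put $\tau=\sigma(m)$. Then $2^{\tau+1}$ divides all $\cB(n,j)$, and $2^\tau$ divides all $c_n(l)$. If $\tau=2$ and $m\geq5$, then $16$ divides all $\cB(m,j)$, and each residue class modulo $2^{\rho+2}$ contains an even number of $l$ with $v(c_n(l))=2$.
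\end{lemma}

\begin{proof}
For any $a\geq1$ and $a/2\leq j\leq a$, Legendre's formula and the subadditivity of $\sigma$ give
\begin{align*}
v(\cB(a,j))&=2\sigma(j)+2\sigma(a-j)+\sigma(2j-a)-\sigma(a+j)\\
&\geq\sigma(j)+\sigma(a-j)+\sigma(2j-a)\geq\sigma(a)+1.
\end{align*}
For other $j$, we have $\cB(a,j)=0$. Writing $m=2m'+1$, we find from \eqref{eq:ct} and Kummer's theorem that
\begin{equation*}
c_m(2j)\sim(m-j)^2\cB(m,j),\qquad c_m(4j-1)\sim2j^2\cB(m,2j),\qquad c_m(4j+1)\sim\cB(m',j).
\end{equation*}
So $v(c_m(l))\geq\tau$, with strict inequality unless $l\equiv1\pmod4$. Also $c_n(l)\sim c_m([l/2^\rho])$ by \eqref{eq:Pi}.

Now let $\tau=2$ and $m\geq5$, so that $m'\geq2$ is a power of $2$. By the first display, $v(\cB(m',j))=2$ exactly for $j=m'$ and $j=m'/2$. This proves the last claim. Finally, $v(\cB(m,m))=4$. For $m/2<j<m$, the three terms of $\sigma(j)+\sigma(m-j)+\sigma(2j-m)$ are positive. They are not all $1$, since $2j-m=1$ forces $\sigma(j)=2$.
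\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cooper}]
We treat the three remaining congruences in turn.

\emph{The sequence $s_7$ at $p=2$.} In the notation of Lemma~\ref{lem:val}, we show that $s_7(2n)-s_7(n)$ vanishes modulo $2^{\tau+2}n^3$, and modulo $32n^3$ if $\tau=2$ and $m\geq5$. This implies both assertions on $s_7(m2^r)$ unless $m$ is a power of $2$. For powers $m\geq4$ of $2$, they follow from Lemma~\ref{lem:twelve}.

If $\rho=0$, then $J-1$ is even and $\cB(2n,k)\sim4c_n(k)$ for odd $k$, so Lemma~\ref{lem:val} suffices. Let $\rho\geq1$. For odd $l$, we have $d_n(l)=-c_n(l)$. With $t=t_n(2j)$ and $u=n/(2j)$,
\begin{equation*}
d_n(2j)=t(1+4u-8u^2),\qquad d_n(2j)-\frac{\cB(n,j)Q(n,j)}{n^3}=-2t(1+2u+6u^2).
\end{equation*}
By \eqref{eq:ct},
\begin{equation*}
t(1+2u+6u^2)\sim\begin{cases}
t\sim c_n(2j),&\text{if $v(j)<\rho$,}\\
t/2\sim c_n(2j-1),&\text{if $v(j)=\rho$,}\\
2tu^2\sim\cB(n,j)/(4u),&\text{if $v(j)>\rho$.}\end{cases}
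\end{equation*}
The last quantity is divisible by $2^{\tau+1}$. In all three cases, $2^\tau$ divides $d_n(2j)$ and $\cB(n,j)g^2/n^2$. Modulo $8ng^2$, the term $4P_5+2Q^2$ in \eqref{eq:J2} vanishes for even $j$. For odd $j$ it equals $4n\eta$, where $\eta\in\{0,1\}$ does not depend on $j$, and then $\cB(n,j)\sim n^2c_n(2j)$. So \eqref{eq:Sigma2} and \eqref{eq:J2} give, modulo $2^{\tau+1}$,
\begin{equation*}
\frac{s_7(2n)-s_7(n)}{4n^3}\equiv\sum_{v(j)<\rho}c_n(2j)+\sum_{v(j)=\rho}c_n(2j-1)+\sum_{l\equiv3\ (4)}c_n(l)+\eta\sum_{j\text{ odd}}c_n(2j).
\end{equation*}
In each sum, the argument of $c_n$ runs over a union of residue classes modulo $2^{\rho+2}$. Lemma~\ref{lem:val} completes this case.

\emph{The sequence $s_{18}$ at $p=2$.} The summand of \eqref{eq:s18} is
\begin{equation*}
\cD(n,k)=(-1)^k\binom nk\binom{2k}k\binom{2n-2k}{n-k}\binom{2n-3k}n\frac{3(n-2k)}{2n-3k}.
\end{equation*}
Lemma~\ref{lem:jacob} gives $\cD(pn,pj)=\cD(n,j)\exp\sum_w\lambda_wP_w^*(n,j)$, where
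\begin{equation*}
P_w^*=(2^w-3)\bigl(j^w+(n-j)^w\bigr)+(2n-3j)^w-(n-3j)^w.
\end{equation*}
No sign occurs for $p=2$, because $j+j(n-j)+j+(n-j)+n(n-3j)$ is even. We split $s_{18}(N)-s_{18}(n)=\Sigma_1+\Sigma_2$ as in \eqref{eq:split}, with $j=0$ now included in $\Sigma_1$.

Let $p=2$. Since $\sigma(k)+\sigma(n-k)=\sigma(n)+v\bigl(\binom nk\bigr)$, the summand $\cD(n,k)$ vanishes modulo $2^{\sigma(n)}\binom nk^2$. For odd $k$, the last factor of $\cD(N,k)$ supplies one more factor $2$. Hence $\Sigma_2\equiv0$ modulo $2^{\sigma(n)+1}N^2$. At integer points, all $P_w^*$ are even, and $P_3^*=12n^3-42nj(n-j)$ is divisible by $4$. By homogeneity, $\sum_w\lambda_wP_w^*\equiv0\pmod{8g^2}$, so $\Sigma_1$ also vanishes modulo $2^{\sigma(n)+1}N^2$. For $N=m2^r$, the valuation of this modulus is $2r+2v(m)+\sigma(m)+1$, which is at least $2r+3$ if $m\geq2$.

\emph{The sequence $s_{18}$ at $p=3$.} We now regard $\binom xn$ as a polynomial in $x\in\Z_3$. From $(-1)^k\binom{2k}k\binom{2n-2k}{n-k}=4^n\binom nk\binom{n-k-1/2}n$ and the substitution $k\mapsto n-k$, we get
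\begin{equation}\label{eq:s18full}
s_{18}(n)=4^n\sum_{k=0}^n\binom nk^2\binom{n-k-1/2}n\binom{2n-3k-e}n\qquad\text{for both $e=0$ and $e=1$.}
\end{equation}
The same identity shows that $\binom nj^2$ divides $\cD(n,j)$ in $\Z_3$. As each polynomial $P_w^*$ is divisible by $n$, Lemma~\ref{lem:jacob} gives $\Sigma_1\equiv0\pmod{9n^3}$. If $3\nmid n$, then $3$ divides every $\cD(n,j)$, so that $\Sigma_1\equiv0\pmod{27}$ and $3\mid s_{18}(n)$. Thus $\Sigma_1$ has the required divisibility.

Let $N=m3^r$ with $3\nmid m$, and put
\begin{equation*}
x(l)=\binom{N-1}{[l/2]}^2\binom{N-[(l+1)/2]-1/2}N,\qquad\xi(k)=\binom{2n-k}n.
\end{equation*}
By \eqref{eq:Pi}, we have $\binom{2N-3k}N\equiv\xi(k)\pmod N$; for $k>2n$, first use $\binom{-a}N=(-1)^N\binom{a+N-1}N$. The substitution $k\mapsto N-k$ preserves the condition $3\nmid k$, and so
\begin{equation}\label{eq:Sigma3}
\frac{\Sigma_2}{4^NN^2}\equiv\sumprime_k\frac{x(2k)\xi(k)}{k^2}\pmod N.
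\end{equation}
Comparing consecutive binomial coefficients gives
\begin{equation*}
l\bigl(x(l)-x(l-1)\bigr)\equiv0\pmod N,\qquad k\bigl(\xi(k)-\xi(k+1)\bigr)=n\bigl(\xi(k)-2\xi(k+1)\bigr).
\end{equation*}
Modulo $n$, we may therefore replace $\xi(k)$ by $\xi(k+1)$ in \eqref{eq:Sigma3}. We then apply partial summation to the sequence $x(l)\xi([l/2]+1)$. By Lemma~\ref{lem:half}, the differences of $x$ contribute multiples of $N/3=n$. The differences of $\xi$ contribute $\sum_kH_2(k)x(2k)(\xi(k)-\xi(k+1))$. By \eqref{eq:H}, it follows that
\begin{equation}\label{eq:Sigma3b}
\frac{\Sigma_2}{4^NN^2}\equiv n\beta_2\sum_{k\geq0,\ 3\mid k}x(2k)\bigl(\xi(k)-2\xi(k+1)\bigr)\pmod n,
\end{equation}
where the term $k=0$ is zero. In particular, $s_{18}(N)\equiv s_{18}(n)\pmod{3^{3r-2}}$. This proves the last congruence of Conjecture~\ref{conj} when $m$ is a multiple of $3$. It also shows that $3\mid s_{18}(a)$ for all $a\geq1$.

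It remains to gain one factor $3$ when $m\geq4$ and $3\nmid m$. Put $q=3^{r+1}$. By \eqref{eq:Sigma3} for $r=1$ and \eqref{eq:Sigma3b} for $r\geq2$, it suffices to show that
\begin{equation}\label{eq:class}
\sum_{k\geq0,\ k\equiv k_0\ (q)}x(2k)\xi(k+e)\equiv0\pmod3\qquad(0\leq k_0<q,\ e\in\{0,1\}).
\end{equation}
Write $N=qm'+N_0$ with $0<N_0<q$ and $m'\geq1$, and write $k=qk'+k_0$. We apply Lucas' theorem, which is valid for upper entries in $\Z_3$. First, $\binom{N-1}k\equiv\binom{m'}{k'}\binom{N_0-1}{k_0}$, so we may assume that $k_0<N_0$. Next, $N-k-\frac12=q(m'-k'-\frac12)+z$, where $z=N_0-k_0+(q-1)/2$ lies strictly between $0$ and $q+N_0$. Hence $\binom{N-k-1/2}N\equiv0$ unless $N_0\leq z<q$, and in that case it is congruent to $\binom{m'-k'-1/2}{m'}\binom z{N_0}$.

We may thus assume that $k_0$ and $N_0-k_0$ are both less than $q/2$. Then $-q\leq2N_0-3k_0-3e<q$, and so
\begin{equation*}
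\xi(k+e)\equiv\binom{2N-3k-3e}N\equiv\kappa\binom{2m'-3k'-e'}{m'}
\end{equation*}
with $\kappa\in\Z$ and $e'\in\{0,1\}$ independent of $k'$. By \eqref{eq:s18full}, the sum in \eqref{eq:class} is congruent to a multiple of $s_{18}(m')$, which is divisible by $3$.
\end{proof}

\section{Comments on consequences and hypotheses}\label{sec:x}

\begin{example}\label{eg:multi}
Let $K\geq3$, let $p>K$ be prime, and suppose that $\chi=1$. Define integers $\gamma_i$ by
\begin{equation*}
\sum_i\gamma_ix^i=(x-1)\prod_{w=3}^{K-1}(x-p^w).
\end{equation*}
Then, for all $m,r\geq1$,
\begin{equation}\label{eq:multi}
\sum_i\gamma_i\,\cS(mp^{r-1+i})\equiv0\pmod{p^{Kr+\binom K2-3}}.
\end{equation}
Indeed, the terms of \eqref{eq:series} with $w<K$ cancel. Each of the others has valuation at least $\mu(K)+K(r-1)+\sum_{w=3}^{K-1}w$, and $\mu(K)=K$. If $\chi=-1$, the same holds after multiplying the polynomial by $\prod_{w=4}^{K-1}(x+p^w)$.

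The case $K=3$ is \eqref{eq:oss}. The case $K=4$ says that, for every member of the family and all $p\geq5$,
\begin{equation*}
\cS(mp^{r+1})-(1+p^3)\cS(mp^r)+p^3\cS(mp^{r-1})\equiv0\pmod{p^{4r+3}}.
\end{equation*}
For odd $p\leq K$, the argument gives \eqref{eq:multi} with the exponent lowered by $[(K-1)/(p-1)]$. For $p=2$, it gives \eqref{eq:multi} with the exponent lowered by a constant independent of $r$.
\end{example}

\begin{example}
The hypothesis $A\geq2$ cannot be dropped, whatever the values of $B$ and $C$. If $A=1$, then $\cS(5)-\cS(1)$ is congruent modulo $25$ to $5$ for $C=0$ and to $15$ for $C\geq1$. If $A=0$, it is congruent modulo $5$ to $4$ or $2$, respectively. So \eqref{eq:oss} fails at $p=5$ for all these sequences.
\end{example}

\section{Concluding remarks}\label{sec:concl}

Table~\ref{tbl} specializes Theorem~\ref{thm:small} to the six sporadic members of the family, labelled as in \cite{oss}, and lists the first value of $\cT$ for each.

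\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
&\textbf{A}&\textbf{D}&$(\epsilon)$&$(\gamma)$&$s_7$&$s_{10}$\\ \hline
$(A,B,C)$&$(3,0,0)$&$(2,1,0)$&$(2,0,2)$&$(2,2,0)$&$(2,1,1)$&$(4,0,0)$\\ \hline
$e_2$&$2$&$2$&$2$&$1$&$1$&$0$\\ \hline
$e_3$&$0$&$1$&$0$&$1$&$0$&$1$\\ \hline
$\cT(1)$&$3/2$&$-5$&$-3$&$-14$&$-6$&$0$\\ \hline
\end{tabular}
\medskip
\caption{The sporadic sequences of the form $\cS(n;A,B,C)$}\label{tbl}
\end{table}

Two questions are left open. First, our expansion at $p=2$ is only asymptotic, and we do not know for which $(A,B,C)$ it converges to $\cS(m2^r)$. Second, we have not identified the coefficients $a_w$ and $b_w$ for $w\geq4$. The shape of \eqref{eq:ode} suggests that the coefficient of $n^w$ in $\Phi(n)$ is built from cyclotomic $p$-adic multiple zeta values of weight $w$ and level dividing $4$.

\end{document}
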